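# A short proof of almost sure convergence for gradient flows driven by epoched Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perko (2025a) models stochastic gradient descent without replacement by a differential equation driven by an epoched Brownian motion. His main theorem gives the almost sure convergence rate $t^{-\beta}\sqrt{\log t}$ for strongly convex objectives. We prove this theorem using one differential inequality and the Borel–Cantelli lemma. The proof needs no second derivatives, and it improves the dependence on the condition number from $L/\lambda$ to $\sqrt{L/\lambda}$. A lower bound shows that the printed statement needs a correction for long epochs: its factor $T^{1/2-\beta}$ is right when time is counted in epochs, and must otherwise be $T^{1/2}$.

## 1 Introduction

Consider an objective $\mathcal R:\mathbb R^d\to\mathbb R$, a matrix $\sigma\in\mathbb R^{d\times d}$, and the learning rate schedule
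$$u_t=(1+ct)^{-\beta},\qquad c>0,\ \beta\in(0,1).$$
Stochastic gradient descent without replacement (SGDo) passes through the same data in every epoch. Perko (2025a, Chapter 6; see also 2025b) models it by the equation
$$dY_t=-u_t\nabla\mathcal R(Y_t)\,dt+u_t\sigma\,d\hat W_t. \tag{1}$$
The driver $\hat W$ is Brownian within each epoch and has the same total increment over all epochs. The main theorem (Perko, 2025a, Theorem 6.3.1) bounds the speed at which $Y$ converges to a random limit $Y_\infty$.

The original proof first solves the linear case by variation of constants. It estimates each epoch with the Young–Loève inequality, controls Hölder norms with the Borell–TIS inequality, and sums the contributions using regular variation. A separate comparison argument, which needs a Hölder continuous Hessian, then gives the nonlinear case.

None of these steps is needed. We divide the error $Y-Y_\infty$ by the learning rate and subtract the bridge part $\xi$ of the noise. The resulting process $Z$ is continuously differentiable, and strong convexity gives
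$$\frac{d}{dt}|Z_t|^2\le u_t\big(L|\xi_t|^2-(\lambda-\varepsilon)|Z_t|^2\big)$$
for large $t$. Hence $Z$ grows no faster than $\xi$, whose size is read off from the law of the maximum of a Brownian bridge.

Both ideas have precedents. Chen, Devraj, Bernstein and Meyn (2020) use this change of variables in quasi-stochastic approximation, for bounded deterministic signals and together with a linearization at the optimum. Mishchenko, Khaled and Richtárik (2020, Theorem 1) compare the iterates of SGDo with a minimizer shifted by the accumulated noise. They obtain bounds in expectation for constant step sizes, with the same square root of the condition number. Our inequality is a pathwise, continuous-time version of their estimate. Our contribution is to combine the two ideas, absorbing the effect of the varying learning rate into the objective.

Sections 2 and 3 contain the setting and the results, and Sections 4–6 the proofs. The thesis also calls its scaling limit for shuffled random walks a main theorem. We give a short proof of that result in the appendix.

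## 2 Equations driven by epoched Brownian motions

Let $T>0$. Let $(B^j)_{j\ge0}$ be standard $d$-dimensional Brownian bridges on $[0,1]$, and let $V$ be a standard Gaussian vector. An *epoched Brownian motion* of period $T$ is given by
$$\hat W_{(j+s)T}=\sqrt T\,B^j_s+(j+s)\sqrt T\,V,\qquad j\in\mathbb N_0,\ s\in[0,1].$$
Perko requires the bridges to be jointly Gaussian and independent of $V$. We allow any joint law. Equal bridges correspond to *single shuffle*, and independent bridges to *random reshuffling*.

We split the noise into a linear part and a bridge part:
$$\sigma\hat W_t=tm+\xi_t,\qquad m:=T^{-1}\sigma\hat W_T,\qquad \xi_{(j+s)T}:=\sqrt T\,\sigma B^j_s. \tag{2}$$
The path $\xi$ is continuous and vanishes at the multiples of $T$.

Since $u\in C^1$, the Young integral in (1) is a Riemann–Stieltjes integral. For every continuous path $x$ with $x_0=0$, integration by parts gives
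$$\int_0^t u_s\,dx_s=u_tx_t-\int_0^t\dot u_sx_s\,ds. \tag{3}$$

Throughout, $\mathcal R\in C^1$ is $\lambda$-strongly convex and $\nabla\mathcal R$ is $L$-Lipschitz, so that
$$\tfrac\lambda2|y-x|^2\le\mathcal R(y)-\mathcal R(x)-\langle\nabla\mathcal R(x),y-x\rangle\le\tfrac L2|y-x|^2,\qquad x,y\in\mathbb R^d. \tag{4}$$
By (3), Equation (1) is an ordinary differential equation for $Y-u\sigma\hat W$ with globally Lipschitz right-hand side. It therefore has a unique global solution for every initial value. The strongly convex function $\mathcal R-\langle m,\cdot\rangle$ has exactly one critical point, which we denote by
$$Y_\infty:=(\nabla\mathcal R)^{-1}(T^{-1}\sigma\hat W_T).$$

We write $\|\sigma\|_{\rm op}$ for the spectral norm and $|\sigma|\ge\|\sigma\|_{\rm op}$ for the Frobenius norm.

## 3 Main result

**Theorem 3.1.** *Let $Y$ solve (1). Then, almost surely,*
$$\limsup_{t\to\infty}\frac{(ct)^\beta\,|Y_t-Y_\infty|}{\sqrt{\log t}}\le\sqrt{\frac T2}\,\|\sigma\|_{\rm op}\Big(1+\sqrt{L/\lambda}\Big).$$

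The logarithm disappears if only finitely many different epochs occur. Set $w^j_s:=\hat W_{(j+s)T}-\hat W_{jT}$ for $s\in[0,1]$.

**Theorem 3.2.** *Suppose $\{w^j:j\ge1\}$ is almost surely a finite set. Let $\alpha\in(0,1/2)$, and let $C_\alpha$ be the largest $\alpha$-Hölder seminorm of its elements. Then, almost surely,*
$$\limsup_{t\to\infty}\,(ct)^\beta|Y_t-Y_\infty|\le C_\alpha\|\sigma\|_{\rm op}\Big(1+\sqrt{L/\lambda}\Big).$$

The dependence on $t$, $c$, $T$ and $\sigma$ in Theorem 3.1 is optimal.

**Proposition 3.3.** *If the bridges are independent, then the upper limit in Theorem 3.1 is almost surely at least $\sqrt{T/8}\,\|\sigma\|_{\rm op}$.*

**Comparison with existing results.** Under the additional assumption that $\nabla^2\mathcal R$ exists and is Hölder continuous, Theorem 6.3.1 of Perko (2025a) asserts
$$|Y_t-Y_\infty|\le T^{1/2-\beta}|\sigma|\Big(4.7\frac L\lambda+1.2\Big)c^{-\beta}\frac{\sqrt{\log t}}{t^\beta}+o\big(t^{-\beta}\sqrt{\log t}\big)\quad\text{a.s.} \tag{5}$$
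Since $L\ge\lambda$, we have $(1+\sqrt{L/\lambda})/\sqrt2\le\frac14(4.7L/\lambda+1.2)$. Our results therefore relate to (5) as follows.

(a) If time is counted in epochs, so that $Y_{tT}$ replaces $Y_t$ on the left, then Theorem 3.1 proves (5) for **every** $T>0$, with a quarter of the constant.

(b) Theorem 3.1 proves (5) exactly as printed whenever $T^\beta\le4$.

(c) As printed, (5) is false for large $T$. Take $d=1$, $\sigma=1$, $\mathcal R(y)=y^2/2$ and independent bridges. By Proposition 3.3, (5) would force $\sqrt{T/8}\le5.9\,T^{1/2-\beta}$, which fails once $T^\beta\ge17$.

The discrepancy arises in the last step of the original proof (Section 6.6 of the thesis). There $Y_t$ is expressed through a rescaled process at time $t/T$, but the estimate for that process is evaluated at time $t$. Undoing this slip gives the statement in (a), which also matches the epoch-by-epoch heuristic in the thesis.

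Similarly, Theorem 3.2 implies Theorem 6.3.2 of the thesis, with $c^{-\beta}$ in place of the prefactor $T^{1/2-\beta}$ printed there. The factor $c^{-\beta}$ is necessary, by Proposition 5.2 below with $\ell=1$.

## 4 Growth of epoched Brownian bridges

We use one classical fact (see Billingsley, 1999, Section 9). A standard real Brownian bridge $b$ satisfies
$$\mathbb P\Big(\max_{s\in[0,1]}b_s>x\Big)=e^{-2x^2},\qquad x\ge0. \tag{6}$$

**Lemma 4.1.** *Almost surely,*
$$\limsup_{t\to\infty}\frac{|\xi_t|}{\sqrt{\log t}}\le\sqrt{T/2}\,\|\sigma\|_{\rm op}.$$
*Equality holds if the bridges are independent.*

*Proof.* For a unit vector $v$, the process $\langle v,B^j\rangle$ is a standard real bridge. By (6), the event
$$A_j(v,a):=\Big\{\max_s\langle v,B^j_s\rangle>\sqrt{a\log j}\Big\}$$
has probability $j^{-2a}$.

Let $a>1/2$ and $\varepsilon>0$. Choose a finite set $\Gamma$ of unit vectors such that $|y|\le(1+\varepsilon)\max_{v\in\Gamma}\langle v,y\rangle$ for all $y\in\mathbb R^d$. By Borel–Cantelli, almost surely only finitely many of the events $A_j(v,a)$ with $v\in\Gamma$ occur. Hence
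$$\max_s|B^j_s|\le(1+\varepsilon)\sqrt{a\log j}\qquad\text{for large }j.$$
For $t\in[jT,(j+1)T]$ we have $\log j\sim\log t$ as $j\to\infty$. Letting $a\downarrow1/2$ and $\varepsilon\downarrow0$ along sequences proves the inequality.

Now let the bridges be independent. Take a top right singular vector $v$ of $\sigma$, so that $|\sigma y|\ge\|\sigma\|_{\rm op}\langle v,y\rangle$ for all $y$. By the second Borel–Cantelli lemma, $A_j(v,1/2)$ almost surely occurs infinitely often. This gives equality. ∎

## 5 Pathwise estimates

This section is deterministic. Let $F\in C^1$ be $\lambda$-strongly convex with $L$-Lipschitz gradient, $F(0)=0$ and $\nabla F(0)=0$. Let $\xi$ be any continuous path with $\xi_0=0$, and let $\Delta$ solve
$$d\Delta_t=-u_t\nabla F(\Delta_t)\,dt+u_t\,d\xi_t. \tag{7}$$
Given a function $\ell$ that is positive and non-decreasing for large $t$, write
$$[f]_\ell:=\limsup_{t\to\infty}|f_t|/\ell_t.$$

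**Proposition 5.1.** *If $[\xi]_\ell<\infty$, then $[\Delta/u]_\ell\le\big(1+\sqrt{L/\lambda}\big)[\xi]_\ell$.*

*Proof.* Define
$$Z_t:=\frac{\Delta_t}{u_t}-\xi_t,\qquad \eta_t:=-\frac{\dot u_t}{u_t^2}=c\beta(1+ct)^{\beta-1},\qquad G_t(x):=F(x)-\frac{\eta_t}2|x|^2.$$
By (3) and (7), the path $uZ=\Delta-u\xi$ is $C^1$ with derivative $-u\nabla F(\Delta)-\dot u\xi$. Therefore
$$\dot Z_t=-\nabla F(\Delta_t)+\eta_t\Delta_t=-\nabla G_t(\Delta_t). \tag{8}$$

Fix $\varepsilon\in(0,\lambda)$ and $M>[\xi]_\ell$, and put $a:=\lambda-\varepsilon$. Since $\eta_t\to0$, there is a $t_0$ such that $\eta_t\le\varepsilon$ and $|\xi_t|\le M\ell_t$ for all $t\ge t_0$. We may assume that $\ell$ is positive and non-decreasing on $[t_0,\infty)$.

For $t\ge t_0$, the function $G_t$ is $a$-strongly convex and $0\le G_t(x)\le\frac L2|x|^2$. Apply strong convexity to the points $\Delta_t$ and $u_t\xi_t=\Delta_t-u_tZ_t$. By (8),
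$$\tfrac L2u_t^2|\xi_t|^2\ \ge\ G_t(u_t\xi_t)-G_t(\Delta_t)\ \ge\ u_t\langle\dot Z_t,Z_t\rangle+\tfrac a2u_t^2|Z_t|^2.$$
That is,
$$\frac d{dt}|Z_t|^2\le u_t\big(L|\xi_t|^2-a|Z_t|^2\big),\qquad t\ge t_0.$$

Multiply by $e^{aU_t}$, where $U_t:=\int_{t_0}^tu_s\,ds$, and integrate. Since $|\xi_s|\le M\ell_t$ for $s\in[t_0,t]$, we obtain
$$|Z_t|^2\le e^{-aU_t}|Z_{t_0}|^2+\frac LaM^2\ell_t^2.$$
As $U_t\to\infty$, it follows that $[Z]_\ell\le M\sqrt{L/a}$. Finally, use $\Delta/u=Z+\xi$, and let $\varepsilon\downarrow0$ and $M\downarrow[\xi]_\ell$. ∎

The following converse is needed only for the lower bounds.

**Proposition 5.2.** *If $\xi_{jT}=0$ for all $j\in\mathbb N$, then $[\xi]_\ell\le2[\Delta/u]_\ell$.*

*Proof.* We may assume that $[\Delta/u]_\ell$ is finite. Let $K>[\Delta/u]_\ell$. For $t\in[jT,(j+1)T]$, the definition of $Z$ gives
$$\xi_t=\frac{\Delta_t}{u_t}-\frac{\Delta_{jT}}{u_{jT}}-\int_{jT}^t\dot Z_s\,ds.$$
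If $j$ is large, then (8) yields $|\dot Z_s|\le(L+c)|\Delta_s|\le(L+c)Ku_{jT}\ell_t$ for $s\in[jT,t]$. Hence
$$|\xi_t|\le K\ell_t\big(2+(L+c)Tu_{jT}\big).$$
Since $u_{jT}\to0$, the claim follows. ∎

## 6 Proof of the main theorem

Fix a sample path and set
$$\Delta:=Y-Y_\infty,\qquad F(x):=\mathcal R(Y_\infty+x)-\mathcal R(Y_\infty)-\langle m,x\rangle.$$
Then $F$ satisfies the assumptions of Section 5, and (2) turns (1) into (7). Note also that $u_t\sim(ct)^{-\beta}$.

*Proof of Theorem 3.1.* Apply Proposition 5.1 with $\ell_t=\sqrt{\log t}$, and bound $[\xi]_\ell$ by Lemma 4.1. ∎

*Proof of Theorem 3.2.* For $j\ge1$ and $s\in[0,1]$,
$$\xi_{(j+s)T}=\sigma(w^j_s-sw^j_1)=\sigma\big((1-s)(w^j_s-w^j_0)-s(w^j_1-w^j_s)\big).$$
Both increments on the right have norm at most $C_\alpha$, so $|\xi_t|\le C_\alpha\|\sigma\|_{\rm op}$ for $t\ge T$. Apply Proposition 5.1 with $\ell=1$. ∎

*Proof of Proposition 3.3.* Apply Proposition 5.2 with $\ell_t=\sqrt{\log t}$, and use the case of equality in Lemma 4.1. ∎

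## Appendix: Weak convergence of shuffled random walks

Here we prove Theorem 7.3.1 of Perko (2025a), assuming only second moments instead of fourth moments. Conditioning on the permutations reduces it to the classical argument for weighted sums of independent variables. This replaces the central limit theorem for dependent arrays and Mitoma's criterion, which the original proof uses. The rank construction in the converse is the one from the thesis. For related limit theorems when the orderings come from i.i.d. samples, see Chebunin and Kovalevskii (2021).

Let $J\in\mathbb N\cup\{\infty\}$, and let $(\zeta_k)$ be i.i.d. with mean $0$ and variance $1$. Let $(\pi_N^j)_{0\le j<J}$ be random permutations of $\{1,\dots,N\}$, independent of $(\zeta_k)$. Define
$$X^{N,j}_t:=\frac1{\sqrt N}\sum_{k\le Nt}\zeta_{\pi^j_N(k)},\qquad \rho_{N,k}:=\Big(\frac{(\pi^j_N)^{-1}(k)}N\Big)_{j<J},\qquad \nu_N:=\frac1N\sum_{k=1}^N\delta_{\rho_{N,k}}.$$
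The thesis spreads each atom of $\nu_N$ over a cube of side $1/N$, which does not affect weak limits. A *permuton* is a probability measure on $[0,1]^J$ with uniform marginals. All products carry the product topology.

**Theorem A.1.** *Suppose $\nu_N$ converges weakly, in probability, to a deterministic permuton $\mu$. Then $X^N$ converges in distribution in $\mathcal D([0,1],\mathbb R^J)$ to a continuous centered Gaussian process $W$ with*
$$\operatorname{Cov}(W^i_s,W^j_t)=\mu\{x:x_i\le s,\ x_j\le t\}.$$
*Conversely, every permuton $\mu$ is such a limit for some choice of random permutations.*

*Proof. Tightness.* Let $\bar X^N$ be the linear interpolation of $X^N$. All coordinates of $X^N-\bar X^N$ are uniformly bounded by $N^{-1/2}\max_{k\le N}|\zeta_k|$, which tends to $0$ in probability because $\mathbb E\zeta_1^2<\infty$.

Each $\bar X^{N,j}$ has the law of the unshuffled interpolated walk, so it is tight in $C[0,1]$ by Donsker's theorem. Given $\varepsilon>0$, choose compact sets $K_j$ with $\sup_N\mathbb P(\bar X^{N,j}\notin K_j)\le\varepsilon2^{-j-1}$. Their product is compact in $C[0,1]^J=C([0,1],\mathbb R^J)$, so $(\bar X^N)$ is tight.

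*Finite-dimensional distributions.* Given finitely many triples $(\theta_r,j_r,t_r)$, put $f(x):=\sum_r\theta_r\mathbf 1\{x_{j_r}\le t_r\}$. Then
$$S_N:=\sum_r\theta_rX^{N,j_r}_{t_r}=\frac1{\sqrt N}\sum_{k=1}^Nf(\rho_{N,k})\,\zeta_k.$$
The characteristic function of $\zeta_1$ satisfies $\varphi(y)=\exp(-y^2/2+o(y^2))$ as $y\to0$. Since $f$ is bounded,
$$\mathbb E\big[e^{iS_N}\,\big|\,\pi_N\big]=\prod_{k=1}^N\varphi\Big(\frac{f(\rho_{N,k})}{\sqrt N}\Big)=\exp\Big(-\frac12\int f^2\,d\nu_N+o(1)\Big),$$
uniformly in $\pi_N$. The marginals of $\mu$ have no atoms, so $f$ is continuous $\mu$-almost everywhere. Hence $\int f^2d\nu_N\to\int f^2d\mu$ in probability, and bounded convergence gives
$$\mathbb E e^{iS_N}\to\exp\Big(-\frac12\sum_{r,q}\theta_r\theta_q\,\mu\{x_{j_r}\le t_r,\ x_{j_q}\le t_q\}\Big).$$
Together with tightness, this proves the first claim.

*Converse.* Let $(Q_k)$ be i.i.d. with law $\mu$, independent of $(\zeta_k)$. Let $(\pi^j_N)^{-1}(k)$ be the rank of $Q^j_k$ among $Q^j_1,\dots,Q^j_N$; almost surely there are no ties. By the Glivenko–Cantelli theorem, $\max_{k\le N}|\rho^j_{N,k}-Q^j_k|\to0$ almost surely for each $j$.

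Every $g\in C([0,1]^J)$ is uniformly continuous, so the strong law of large numbers gives
$$\int g\,d\nu_N=\frac1N\sum_{k=1}^Ng(Q_k)+o(1)\to\int g\,d\mu\quad\text{a.s.}$$
Applying this to a countable dense set of functions $g$ shows that $\nu_N\to\mu$ almost surely. ∎
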